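\documentclass[onecolumn,10pt,aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\qq}{\mathbf{q}}

\begin{document}
\title{How Well Can OAM Photons Be Protected from a Turbulent Atmosphere?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spatial state of a photon, including its orbital angular momentum (OAM), can hold a qudit of any dimension $d$, but turbulence mixes the modes that carry it. We bound analytically the best channel fidelity attainable without knowledge of the turbulence realization. For a Kolmogorov phase screen and mode indices up to $M$, the optimal qubit infidelity is of order $(w/r_0)^{5/3}M^{-5/6}$. For turbulence spread along the path, with diffraction included, the limits depend on one parameter $\tau$, proportional to the Rytov variance. Any code on a fixed finite set of modes has infidelity at least linear in $\tau$. We obtain codes with infidelity $O(d^{5/9}\tau^{4/3})$, and prove this optimal for $d\gtrsim\tau^{-3/5}$. We also determine the quantum capacity per photon up to an error that vanishes with $\tau$, and prove that the channel is entanglement breaking for $\tau\ge12$.
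\end{abstract}
\maketitle

\section{Introduction}

A paraxial light beam can be expanded in modes of definite orbital angular momentum (OAM) \cite{Allen}. There are infinitely many such modes, so a single photon can in principle carry many qubits. In air, however, random changes of the refractive index scatter the photon from one mode to another \cite{Paterson,Smith}.

Gonzalez Alonso and Brun \cite{GAB} asked how much of this damage quantum error correction can undo. They computed the Kraus operators of a Kolmogorov phase screen in a truncated mode space, and applied an approximate recovery to an encoded qubit. The channel fidelity fell quickly with the ratio of the beam width $w$ to the Fried parameter $r_0$, and was at most $0.54$ after one kilometer. They left open whether this was due to their approximations, to their code and recovery, or to the atmosphere itself. Later work has analyzed other particular encodings \cite{Leonhard,Bachmann,GAB17,Zhu,Bala} and adaptive optics \cite{GAB16,Sorelli}.

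Here we optimize over all encodings and recoveries. In the phase screen model, $w/r_0$ sets no limit if enough modes are available. A true limit appears when the turbulence is spread along the path, and it is set by the Rytov variance. When this variance is small, a suitable code removes the entire first-order effect of the turbulence, including scintillation, without any probe beam. When it is large, no entanglement survives in any spatial encoding.

The paper is organized as follows. Section \ref{sec:model} writes the noise as a random displacement in phase space. Section \ref{sec:proc} sets out our methods for bounding the fidelity, and section \ref{sec:ex} applies them to two qubit codes. Section \ref{sec:enc} treats the optimal encoding of a qudit, and section \ref{sec:cap} the capacity and the maximum range. In section \ref{sec:res} we collect the results and compare them with earlier work, and in section \ref{sec:concl} we conclude.

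\section{OAM States and Turbulence as a Random Displacement}\label{sec:model}

Let $\ket{l,p}$ be the Laguerre-Gauss modes of width $w$, and call $N=2p+|l|$ the order of a mode. Put $\alpha=5/3$ and $\beta=5/6$. The \emph{phase screen} of Ref.~\cite{GAB} acts on the density matrix as
\begin{equation}\label{screen}
\rho(\rr,\rr')\mapsto\rho(\rr,\rr')\,\ee^{-K(|\rr-\rr'|/r_0)^\alpha},\qquad
K=\left[\tfrac{24}{5}\Gamma\left(\tfrac65\right)\right]^{5/6}\approx3.442,
\end{equation}
where $r_0=(16.6\,C_n^2z/\lambda^2)^{-3/5}$ for a path of length $z$ and wavelength $\lambda=2\pi/k$. This neglects diffraction inside the medium. The \emph{extended channel} includes it, through the standard Markov equation for the mutual coherence function \cite{Andrews},
\begin{equation}\label{markov}
\partial_{z'}\rho=\frac{\ii}{2k}\left(\nabla_{\rr}^2-\nabla_{\rr'}^2\right)\rho-\frac Kz\left(\frac{|\rr-\rr'|}{r_0}\right)^\alpha\rho,\qquad 0\le z'\le z.
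\end{equation}
In the OAM basis this is the infinitesimal propagation equation \cite{Roux,GAB17}. As in Ref.~\cite{GAB}, we work with the ensemble average and use only the spatial state of the photon. Different photons see independent turbulence.

We measure lengths in a unit $a_0$ and define
\begin{equation}
\tau=K(a_0/r_0)^\alpha,\qquad\epsilon=\tau^{3/5}.
\end{equation}
For the screen we take $a_0=w/\sqrt2$. The wavefront curvature commutes with \eqref{screen} and can be dropped, so $\ket{l,p}$ is an eigenstate of $(\hat\rr^2+\hat\pp^2)/2$ with eigenvalue $N+1$. For the extended channel we take $a_0=\sqrt{z/k}$, and refer all states to the midpoint of the path by free propagation. Then $\tau\approx1.18\,\sigma_R^2$, where $\sigma_R^2=1.23\,C_n^2k^{7/6}z^{11/6}$ is the Rytov variance.

For $\xi=(\xx,\qq)\in\mathbb R^4$, let $W(\xi)=\exp[\ii(\qq\cdot\hat\rr-\xx\cdot\hat\pp)]$. The factor in \eqref{screen} is the characteristic function of an isotropic $\alpha$-stable law, so the screen applies a random tilt $\ee^{\ii\qq\cdot\hat\rr}$. A tilt at fractional distance $s\in[-\frac12,\frac12]$ from the midpoint acts as $\ee^{\ii\qq\cdot(\hat\rr+s\hat\pp)}=W(-s\qq,\qq)$. Displacements commute up to phases, so the contributions of all the layers simply add. After relabeling $s\to-s$, the solution of \eqref{markov} is
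\begin{equation}\label{channel}
\mathcal E(\rho)=\E\,W(\xi)\rho W(\xi)^\dagger,\qquad
\E\,\ee^{\ii(\mathbf a\cdot\xx+\mathbf b\cdot\qq)}=\exp\left(-\tau\int_{-1/2}^{1/2}|\mathbf b+s\mathbf a|^\alpha\,\dd s\right).
\end{equation}
This is the familiar transport of the mean Wigner function \cite{Fannjiang}. The screen is obtained by putting $s=0$ in the integrand. We have $\xi=\epsilon\xi_1$, where $\xi_1$ is the displacement at $\tau=1$. For the extended channel the characteristic function is integrable, so $\xi$ has a bounded continuous density $P$.

We use two standard representations of stable laws \cite{ST}. In the first, $\xi$ is a sum of Poisson distributed kicks $(s\qq,\qq)$, with intensity proportional to $\tau|\qq|^{-2-\alpha}\dd^2q\,\dd s$.

In the second, $\xi$ is a mixture of Gaussians. Take Poisson points $(s_j,t_j)$ with $s_j$ uniform, such that the mean number with $t_j>t$ is $\tau(2/t)^\beta/\Gamma(1/6)$. Define
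\begin{equation}\label{Sigma}
\Sigma=\sum_jt_j\begin{pmatrix}s_j^2&s_j\\s_j&1\end{pmatrix},\qquad T=\sum_jt_j.
\end{equation}
Given $\Sigma$, let $(x_1,q_1)$ and $(x_2,q_2)$ be independent centered Gaussian pairs with covariance $\Sigma$. Averaging $\exp(-\frac12\sum_jt_j|\mathbf b+s_j\mathbf a|^2)$ over the points gives back \eqref{channel}. Thus $\mathcal E=\E\,\G_\Sigma$, where $\G_\Sigma$ is the Gaussian displacement channel. We write $g_\Sigma$ for its density.

The total weight is $T=2\tau^{6/5}Y$, where $\E\,\ee^{-uY}=\ee^{-u^\beta}$. We will need three facts about $Y$:
\begin{equation}\label{facts}
\E Y^\kappa=\frac{\Gamma(1-\kappa/\beta)}{\Gamma(1-\kappa)}\ \ (\kappa<\beta),\qquad
\Pr(Y\ge t)\ge\frac1{1+\Gamma(1/6)t^\beta},\qquad
\E\min(1,yY)\le\frac{y^\beta}{\Gamma(7/6)}.
\end{equation}
The first is standard \cite{Zolotarev}. The second holds because one Poisson point above $t$ suffices, and $1-\ee^{-x}\ge x/(1+x)$. The third follows by applying the subadditive function $\min(1,\cdot)$ to each point separately. Below, $C$ and $c$ denote positive absolute constants that may change from line to line.

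\section{Bounding the Fidelity: Procedure}\label{sec:proc}

Fix encoding and recovery channels for a qudit. The channel fidelity $F$ is the fidelity with which they transmit half of a maximally entangled state. Then $F=\E f(\xi)$, where $f(\xi)\in[0,1]$ is the fidelity when the displacement is $\xi$. We write $F_d$ for the supremum of $F$ over all encodings and recoveries.

To bound $F$ from above we compare with entanglement breaking (EB) maps, those that measure the input and prepare a new state \cite{Holevo}. An EB channel has $F\le1/d$. Unnormalized EB maps are closed under positive mixtures and under composition with completely positive maps. For any vector $\psi$, put $\Pi_\zeta=W(\zeta)\ket\psi\bra\psi W(\zeta)^\dagger$. Expanding $\ket\psi\bra\psi$ in displacement operators gives
\begin{equation}\label{twirl}
\int\frac{\dd^4\zeta}{4\pi^2}\,\Pi_\zeta\rho\Pi_\zeta=\int\frac{\dd^4\xi}{4\pi^2}\,|\braket{\psi|W(\xi)|\psi}|^2\,W(\xi)\rho W(\xi)^\dagger,
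\end{equation}
and the left side is EB. Taking $\psi$ Gaussian, and then adding more noise, recovers the known fact that $\G_\Sigma$ is EB when $\det\Sigma\ge1$. In particular $\int fg_I\le1/d$, so every code obeys
\begin{equation}\label{volume}
\int_{|\xi|\le1}f(\xi)\,\dd^4\xi\le\frac{4\pi^2\sqrt\ee}{d}.
\end{equation}

The same comparison limits codes that use few modes. Suppose that the encoded state $\Psi$, purified by a reference, has $\braket{\hat\rr^2+\hat\pp^2}\le E$. The largest eigenvalue of $\Sigma$ is at least $T$. Adding Gaussian noise $\zeta$ of variance $1/T$ along the other eigenvector therefore makes the channel EB. We may let this noise act first. It moves $\Psi$ by a trace distance at most $\E\|(W(\zeta)-1)\Psi\|\le\sqrt{E/T}$, since $|\ee^{\ii y}-1|\le|y|$. So the fidelity through $\G_\Sigma$ is at most $1/2+\sqrt{E/T}$. By \eqref{facts}, for either channel and any $d\ge2$,
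\begin{equation}\label{energy}
1-F\ge\tfrac14\Pr(T\ge16E)\ge\frac{\tau}{4(\tau+32E^{5/6})}.
\end{equation}

To bound $F_d$ from below we use the grid codes of Gottesman, Kitaev and Preskill \cite{GKP}. Let $d=d_1d_2$, and take the lattice with spacing $\sqrt{2\pi/d_i}$ in both $x_i$ and $q_i$. Let $\Lat$ be any linear symplectic image of it. A cell of $\Lat$ has volume $4\pi^2/d$. There are $d$ comb-shaped ideal codewords $\ket{\bar\jmath}$, on which $W(\gamma)$ acts as a generalized Pauli operator for each $\gamma\in\Lat$.

For any measurable cell $V$, and with the combs suitably normalized, the map
\begin{equation}\label{zak}
\ket j\otimes\varphi\mapsto\int\dd^4u\,\varphi(u)W(u)\ket{\bar\jmath}
\end{equation}
is unitary from $\mathbb C^d\otimes L^2(V)$ onto the space of the photon. For a rectangular cell this is the Zak transform \cite{Zak}, and a change of cell only inserts Pauli operators and phases.

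We encode by \eqref{zak}, using a fixed normalized $\varphi$ supported in some cell, not necessarily $V$. We recover by inverting the unitary and discarding $L^2(V)$. A displacement moves the component $u$ to $\xi+u=v+\gamma$, with $v\in V$ and $\gamma\in\Lat$. Different $u$ give different $v$. Hence the qudit suffers the Pauli error $\gamma$, with $u$ drawn independently from $|\varphi|^2$, and
\begin{equation}\label{grid}
F\ge\Pr(\xi+u\in V).
\end{equation}
The codewords are normalizable. When $\xi$ has a density, we may let $u\to0$.

\section{Bounding the Fidelity: Examples}\label{sec:ex}

Our first example is the problem of Ref.~\cite{GAB}: a qubit, a phase screen, and input modes with $|l|,p\le M$. Define $\chi=[w/(r_0\sqrt M)]^{5/3}$. We show that the optimal fidelity satisfies
\begin{equation}\label{thin}
\frac{\chi}{4(\chi+94)}\le1-F_{\rm opt}\le2.79\left(\frac{w\sqrt{M+1}}{r_0M}\right)^{5/3}\le5\chi.
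\end{equation}
The lower bound is \eqref{energy} with $E=8M\ge2(3M+1)$.

For the upper bound, encode in $\ket{\pm M,0}$. Expanding the tilt in Bessel functions and averaging over its direction gives Kraus operators $J_m(|\qq|r)\ee^{\ii m\theta}$. The two codewords have the same radial profile, so the radial factor carries no information about the qubit. To recover, map the OAM state $\ket l$ to $\ket+\ket{l-M}$ if $l>0$, and to $\ket-\ket{l+M}$ otherwise. Keep only the first factor. This corrects every shift with $-M<m\le M$. Any other shift sends both codewords to the same logical state, leaving fidelity $1/4$.

Since $\sum_mm^2J_m(y)^2=y^2/2$ and $\braket{\hat\rr^2}=M+1$, the mean of $m^2$ given $T$ is $T(M+1)$. Chebyshev's inequality gives
\[
1-F\le\tfrac34\,\E\min\left[1,T(M+1)/M^2\right],
\]
and \eqref{facts} completes the proof of \eqref{thin}.

This order of magnitude persists if the output is truncated to $|l|,p\le2M$. Leakage then requires the order to grow by at least $M+1$. A tilt changes the order by $\qq\cdot\hat\pp+|\qq|^2/2$, whose mean square on the code is at most $(M+1)|\qq|^2+|\qq|^4/4$. So the leakage probability is $\ell\le\min[1,5|\qq|^2/(4M+4)]$, and $\E\ell\le C\chi$. By the triangle inequality for the Bures angle, the infidelity after truncation is at most $2(1-f)+3\ell$.

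Our second example is a rectangular grid qubit in the extended channel, with $d_1=2$ and $d_2=1$. Give the lattice spacings $a$ in $x_1$ and $\pi/a$ in $q_1$, and let $u\to0$. An error requires $|x_1|\ge a/2$ or $|q_1|\ge\pi/2a$. By \eqref{channel}, $x_1/\sigma_x$ and $q_1/\sigma_q$ each have the law of a variable $X$ with characteristic function $\ee^{-|y|^\alpha}$, where
\begin{equation}\label{scales}
\sigma_x=\tfrac12(3\tau/8)^{3/5},\qquad\sigma_q=\tau^{3/5}.
\end{equation}
Choose $a$ so that both thresholds correspond to $|X|=t$. Then $t^2=\pi/(4\sigma_x\sigma_q)$, which gives $t^{-\alpha}\approx0.4203\,\tau$. Fourier inversion gives
\[
\Pr(|X|>t)=\frac2\pi\,\mathrm{Im}\int_0^\infty\ee^{\ii ty}\left(1-\ee^{-y^\alpha}\right)\frac{\dd y}y
\le\frac{\Gamma(5/3)}{\pi t^\alpha}+\frac{\Gamma(10/3)}{\pi[t\sin(3\pi/10)]^{2\alpha}}.
\]
For the inequality, rotate the contour to $\arg y=3\pi/10$, where $y^\alpha$ is imaginary and $|1-\ee^{-y^\alpha}-y^\alpha|\le|y|^{2\alpha}/2$. Adding the two error probabilities,
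\begin{equation}\label{square}
1-F_2\le0.242\,\tau+0.634\,\tau^2.
\end{equation}
The same code does at least as well against a screen with the same $r_0$, which produces only the error $q_1$.

\section{Encoding and Protecting a Qudit}\label{sec:enc}

From now on we consider the extended channel. Both \eqref{energy} and \eqref{square} are linear in small $\tau$, and one might expect this to be unavoidable. We will prove instead that there are absolute constants $C,c,\tau_0,d_0>0$ such that
\begin{align}
1-F_d&\le C\,d^{5/9}\tau^{4/3}&&\text{for }\tau\le1,\ d\ge2,\label{ach}\\
1-F_d&\ge c\min\left(1,d^{5/9}\tau^{4/3}\right)&&\text{for }\tau\le\tau_0,\ d\ge d_0\tau^{-3/5}.\label{conv}
\end{align}

The reason is geometric. Errors of first order in $\tau$ come from one large kick $(s\qq,\qq)$. All such kicks lie on the three-dimensional cone where
\[
\Omega(\xi)=x_1q_2-x_2q_1
\]
vanishes. A thin neighborhood of this cone has small volume, so a long piece of it can fit in one cell of a generic lattice. To measure closeness to the cone, define
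\begin{equation}
\Lambda(\eta)=\max\left\{|\eta|^2,\ |\eta|\,|\Omega(\eta)|\right\}.
\end{equation}
The proof of \eqref{ach} needs a volume bound for $\Lambda$, a tail bound for $\Lambda$, and a family of lattices.

We start with the volume. In suitable orthogonal coordinates $\eta=(\mathbf y,\mathbf y')$ we have $\Omega=(|\mathbf y|^2-|\mathbf y'|^2)/2$. After integrating over the two polar angles, the volume element is $\pi^2\,\dd(|\eta|^2)\,\dd\Omega$. Hence
\begin{equation}\label{vol}
\mathrm{vol}\{\Lambda\le t\}\le\pi^2\int_0^{\sqrt t}\frac{2t}{r}\,2r\,\dd r=4\pi^2t^{3/2}.
\end{equation}

Next we bound the tail, working at $\tau=1$. As a $2\times2$ matrix, $\xi_1=\Sigma^{1/2}Z$, where $Z$ has independent standard normal entries and is independent of $\Sigma$. The determinant of this matrix is $\Omega(\xi_1)$. Let $T'=T-\max_jt_j$. Then
\[
\mathrm{tr}\,\Sigma\le\tfrac54T,\qquad\det\Sigma=\sum_{i<j}t_it_j(s_i-s_j)^2\le TT',
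\]
and so $\Lambda(\xi_1)\le C(T+T\sqrt{T'})(|Z|^2+|Z|^3)$. By \eqref{facts}, $\Pr(T>t)\le Ct^{-\beta}$. For the other term we write $T\sqrt{T'}=\sqrt{T'}\max_jt_j+T'^{3/2}$. The Mecke formula for Poisson processes \cite{LP} gives
\[
\Pr\left(\sqrt{T'}\max_jt_j>t\right)\le\E\,\#\{j:t_j\sqrt{T-t_j}>t\}=Ct^{-\beta}\,\E T^{\beta/2},
\]
and the last moment is finite.

To control $T'$, let $T_y$ be the sum of those $t_j$ that are at most $y$. Then $T'\le T_y$ unless two of the $t_j$ exceed $y$, which has probability at most $Cy^{-2\beta}$. The variable $T_y/y$ is a Poisson sum of terms in $[0,1]$, with mean $\mu_y=Cy^{-\beta}$. Thus $\E\,\ee^{\theta T_y/y}\le\exp[\mu_y(\ee^\theta-1)]$. Taking $\ee^\theta=1/\mu_y$ when $\mu_y<1$ gives $\Pr(T_y>2y)\le\ee\mu_y^2$. Therefore $\Pr(T'^{3/2}>t)\le Ct^{-4\beta/3}$, which is at most $Ct^{-\beta}$ for $t\ge1$. Since $Z$ has all moments, we conclude that $\Pr(\Lambda(\xi_1)>t)\le Ct^{-\beta}$.

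For the function $\varphi$ in \eqref{zak}, take a fixed smooth function supported in the unit ball and rescale it by $\epsilon$. Then $\xi+u=\epsilon\eta$, where $\eta=\xi_1+u_1$ and $|u_1|\le1$. We have $|\Omega(\eta)|\le|\Omega(\xi_1)|+|\xi_1|+1$ and $|\Omega(\xi_1)|\le|\xi_1|^2/2$. These imply $\Lambda(\eta)\le C[1+\Lambda(\xi_1)]$, and so
\begin{equation}\label{tail}
\Pr(\Lambda(\eta)>t)\le Ct^{-5/6}\qquad(t>0).
\end{equation}

For the lattices we adapt the averaging argument of Buser and Sarnak \cite{BS,HP}. Take $d_1=d$ and $d_2=1$, and let $b_1,b_2,b_3$ be independent and uniform on $[0,1]$. For $\delta>0$ set
\begin{gather*}
D=\sqrt{2\pi}\begin{pmatrix}d^{-1/2}&0\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}b_1&\sqrt d\,b_3\\\sqrt d\,b_3&b_2\end{pmatrix},\\
\Lat=\left\{\left(\delta D\mathbf m,\ \delta^{-1}(D\mathbf n+BD\mathbf m)\right):\mathbf m,\mathbf n\in\mathbb Z^2\right\}.
\end{gather*}
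Optically, this is a rectangular grid sent through an astigmatic lens and a telescope. These are symplectic transformations.

For $\mathbf m\ne0$, the vector $D^{-1}BD\mathbf m=(b_1m_1+d\,b_3m_2,\ b_3m_1+b_2m_2)$ is an integer linear function of $(b_1,b_2,b_3)$ of rank two. It is therefore uniform modulo $\mathbb Z^2$. For a compact set $A$, the mean number of lattice points in $A$ with this $\mathbf m$ is $\delta^2/\det D$ times the area of the section of $A$ at $\xx=\delta D\mathbf m$. The nonzero points with $\mathbf m=0$ leave $A$ as $\delta\to0$. The area of a section is bounded, compactly supported and upper semicontinuous in $\xx$. Summing over $\mathbf m$ gives a Riemann sum, so
\begin{equation}\label{mean}
\limsup_{\delta\to0}\E_B\,\#\left(A\cap\Lat\setminus\{0\}\right)\le\frac{d}{4\pi^2}\,\mathrm{vol}(A).
\end{equation}

Now choose the cell $V$ to contain all points $\epsilon\eta$ such that $\Lambda(\eta+\gamma/\epsilon)>\Lambda(\eta)$ for every nonzero $\gamma\in\Lat$. This is possible because no two of them differ by a lattice vector. Fix $\eta$. If $\epsilon\eta\notin V$, then a nonzero lattice point lies in a translate of $\epsilon\{\Lambda\le\Lambda(\eta)\}$. By \eqref{vol} and \eqref{mean}, this has probability at most $d\epsilon^4\Lambda(\eta)^{3/2}$ in the limit. Averaging over $\eta$ with Fatou's lemma and \eqref{tail},
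\begin{equation}
\limsup_{\delta\to0}\E_B\Pr(\epsilon\eta\notin V)\le\E\min\left[1,d\epsilon^4\Lambda(\eta)^{3/2}\right]
\le C\int_0^1\left(\frac{d\epsilon^4}y\right)^{5/9}\dd y\le C(d\epsilon^4)^{5/9}.
\end{equation}

We also need the support of $\varphi$ to fit in a cell. It does unless $\Lat$ has a nonzero vector of length at most $2\epsilon$, and by \eqref{mean} this has limiting probability at most $2d\epsilon^4$. So if $d\epsilon^4$ is below a small constant, some lattice has no such vector and has $\Pr(\epsilon\eta\notin V)\le C(d\epsilon^4)^{5/9}$. Otherwise \eqref{ach} is trivial. Since $\epsilon^4=\tau^{12/5}$, Eq.~\eqref{grid} proves \eqref{ach}.

These codes use finite resources. In \eqref{zak}, each component of $\hat\rr$ and $\hat\pp$ acts on $\varphi$ as a first derivative plus multiplication by a component of $u/2$, up to phases. Hence $\braket{\hat\rr^2+\hat\pp^2}\le C\epsilon^{-2}$. The mean mode order is $O(\tau^{-6/5})$, and the rms radius of the transmitted beam is $O(r_0)$.

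We turn to the converse \eqref{conv}, which covers all codes. Let $R\ge1$, and separate from $\xi_1$ the kicks with $R\le|\qq|\le2R$. Their number is Poisson with mean $n_R=c_1R^{-\alpha}$, where $c_1$ is a constant. Call the independent remainder $\xi'$. There are no such kicks with probability at least $\ee^{-c_1}$, so the law of $\xi'$ is at most $\ee^{c_1}$ times that of $\xi_1$. Uniformly in $R$, then, $\xi'$ has a bounded density, and $\Pr(|\xi'|\le\kappa)\ge1/2$ for some constant $\kappa$.

Let $\zeta=(s\qq,\qq)$ be one of the separated kicks. For $\zeta$ to lie within $\kappa$ of a given point, $\qq$ must lie in a disk of radius $\kappa$. Given $\qq$, the variable $s$ must lie in an interval of length $2\kappa/R$. The probability of this is at most $CR^{-3}$.

Consider the law of $\xi'+\zeta$ restricted to the event $|\xi'|\le\kappa$. It has mass at least $1/2$, density at most $CR^{-3}$, and support within radius $(\kappa+3)R$. If $\epsilon(\kappa+3)R\le1$, then \eqref{volume} bounds the integral of $f(\epsilon\,\cdot)$ against this measure by $C_1/(R^3d\epsilon^4)$, for a constant $C_1$. Keeping only the event that exactly one kick was separated,
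\begin{equation}
1-F\ge n_R\,\ee^{-n_R}\left(\frac12-\frac{C_1}{R^3d\epsilon^4}\right).
\end{equation}
Take $R=\max\{1,(4C_1/d\epsilon^4)^{1/3}\}$. The support condition holds when $\epsilon\le1/(\kappa+3)$ and $d\epsilon\ge4C_1(\kappa+3)^3$. Then $1-F\ge cR^{-5/3}$, which is \eqref{conv}.

\section{Capacity and Maximum Range}\label{sec:cap}

We now allow codes that span many photons. Let $Q$ be the quantum capacity per photon, and $Q_2$ the capacity assisted by two-way classical communication. Let $h$ denote differential entropy in bits. Since $h(\xi)=h(\xi_1)+4\log_2\epsilon$, we can define
\[
Q_0=\log_2(4\pi^2)-h(\xi)=\tfrac{12}5\log_2(1/\tau)+\log_2(4\pi^2)-h(\xi_1).
\]
We show that $Q\ge Q_0$ for all $\tau$, and that as $\tau\to0$,
\begin{equation}\label{capacity}
Q_0\le Q\le Q_2\le Q_0+O\left(\tau\log(1/\tau)\right).
\end{equation}

For the lower bound we follow Refs.~\cite{GKP,HP}. Take $d_1=d_2=n$ and cubic cells of side $\Delta=\sqrt{2\pi/n}$, and let $u\to0$. This gives a Pauli channel, whose error entropy is at most the entropy $H_\Delta$ of the cube containing $\xi$. Its coherent information is at least $2\log_2n-H_\Delta$, and is an achievable rate \cite{Devetak}. Now $H_\Delta+4\log_2\Delta$ is the differential entropy of $P$ averaged over cubes. These averaged densities are uniformly bounded, have bounded first moments, and tend pointwise to $P$. So their entropies tend to $h(\xi)$, and the rate tends to $Q_0$.

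This bound can be made explicit. We have $h(\xi)\le h(\xx)+h(\qq)$. A planar vector of mean length $L$ has entropy at most $\log_2(\pi\ee^2L^2/2)$. By \eqref{facts} and \eqref{scales}, the mean lengths of $\xx$ and $\qq$ are $\Gamma(2/5)\sigma_x$ and $\Gamma(2/5)\sigma_q$. Hence
\begin{equation}\label{Qexplicit}
Q\ge2\log_2\frac4{\ee^2\,\Gamma(2/5)^2\,\sigma_x\sigma_q}\ge\tfrac{12}5\log_2(1/\tau)-2.68.
\end{equation}

For the upper bound we compare noise densities, as Lami and Wilde did for dephasing \cite{LW}. For $\tau\le1/2$, put
\[
\tilde P=(1-\tau)g_I+\tau\int_1^\infty g_{vI}\,\frac{\dd v}{v^2}.
\]
The displacement channel with density $\tilde P$ is EB. Consider any protocol that uses $n$ photons to produce $nR$ ebits. Let $f\in[0,1]$ be its fidelity given the $n$ displacements. If they were drawn from $\tilde P$, the final state would be separable, so $\int f\tilde P^{\otimes n}\le2^{-nR}$. For any $R'<R$ it follows that
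\[
F\le\Pr\left(\sum_{i=1}^n\log_2\frac{P(\xi^{(i)})}{\tilde P(\xi^{(i)})}>nR'\right)+2^{-n(R-R')}.
\]
By the law of large numbers, $F\to0$ whenever $R$ exceeds $\E\log_2(P/\tilde P)=Q_0-\E\log_2(4\pi^2\tilde P)$.

For $|\xi|\le1$ we have $4\pi^2\tilde P\ge(1-\tau)\ee^{-|\xi|^2/2}$. For $|\xi|>1$, the range $v\ge|\xi|^2$ gives $4\pi^2\tilde P\ge\tau|\xi|^{-6}/(3\sqrt\ee)$. Also $\Pr(|\xi|>t)\le C\tau t^{-\alpha}$, by \eqref{facts}. Together these give $-\E\log_2(4\pi^2\tilde P)\le C\tau\log(1/\tau)$, which proves \eqref{capacity}.

Finally we consider long paths, and prove that
\begin{equation}\label{EB}
\mathcal E\text{ is entanglement breaking for }\tau\ge12.
\end{equation}
For every $\tau$, the mixture $\E\,\G_\Sigma$ contains channels with $\det\Sigma<1$, which preserve some entanglement. We show that the noisier channels in the mixture cancel it exactly.

In \eqref{twirl}, let $\psi$ be a complex Gaussian random vector. Take its covariance $\varrho$ to be the thermal state with quadrature variance $1/(2u)$, where $0<u\le1$. By Wick's theorem,
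\[
\E|\braket{\psi|W(\xi)|\psi}|^2=|\mathrm{tr}\,\varrho W|^2+\mathrm{tr}(\varrho W\varrho W^\dagger)=\ee^{-|\xi|^2/2u}+u^2\ee^{-u|\xi|^2/2}.
\]
So $u^2\G_{uI}+\G_{I/u}$ is EB. This parallels the separability of symmetric Werner states \cite{Werner}. We deduce that
\begin{equation}\label{pair}
\G_\Sigma+2(\det\Sigma')\,\G_{\Sigma'}\ \text{ is EB if }\ \det\Sigma<1\ \text{ and }\ \Sigma'\ge\frac{5\Sigma}{2\det\Sigma}.
\end{equation}

Indeed, after a symplectic change of coordinates we may assume $\Sigma=2uI$ with $u<1/2$. Put $b=u+1/u$, so that $\Sigma'\ge bI$. Composing the previous map with $\G_{uI}$ shows that $u^2\G_\Sigma+\G_{bI}$ is EB. Next, $(\det\Sigma')g_{\Sigma'-I}\ge(b-1)^2g_{(b-1)I}$ pointwise. Composing the difference with $\G_I$ shows that $(\det\Sigma')\G_{\Sigma'}-(b-1)^2\G_{bI}$ is EB. Adding $(b-1)^2$ times the first map, we find that $(b-1)^2u^2\G_\Sigma+(\det\Sigma')\G_{\Sigma'}$ is EB. Since $(b-1)u\ge3/4$ and $\G_{\Sigma'}$ is itself EB, \eqref{pair} follows.

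To apply this we need a lower bound on $\Sigma$. Let $s\in[-\frac12,-\frac14]$ and $s'\in[\frac14,\frac12]$, and put $y=|s+s'|\le\frac14$. Then $s^2+s'^2-\frac18\ge y/2+y^2\ge3y^2$, and so
\[
\begin{pmatrix}s^2+s'^2&s+s'\\s+s'&2\end{pmatrix}\ge\begin{pmatrix}1/8&0\\0&5/3\end{pmatrix}.
\]
The total weights in \eqref{Sigma} of the first and last quarters of the path are $2(\tau/4)^{6/5}Y_1$ and $2(\tau/4)^{6/5}Y_2$, where $Y_1,Y_2$ are independent copies of $Y$. Average the matrix inequality over the points in these quarters, and rescale $\xx$ and $\qq$ inversely to each other. This leaves $\det\Sigma$ unchanged and gives
\begin{equation}\label{m}
\Sigma\ge mI,\qquad m=\mu\min(Y_1,Y_2),\qquad\mu=\sqrt{5/6}\,(\tau/4)^{6/5}.
\end{equation}
The channel $\G_\Sigma$ is EB when $m\ge1$. With \eqref{facts}, this already gives a bound for all $d$ and $\tau$:
\begin{equation}\label{floor}
1-F_d\ge\left(1-\frac1d\right)\Pr(m\ge1)\ge\left(1-\frac1d\right)\left(\frac\tau{\tau+25}\right)^2.
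\end{equation}

Split $\mathcal E=\mathcal E_<+\mathcal E_\ge$ according to whether $\det\Sigma<1$, and define $\omega(y)=\E[\mathbf 1_{m\ge y}/\det\Sigma]$. Suppose $\det\Sigma<1$, so that $m<1$. Since $\Sigma/\det\Sigma\le I/m$, we can use in \eqref{pair} any sample $\Sigma'$ with $m'\ge y=5/(2m)$. Average \eqref{pair} over these samples with weight $1/[\omega(y)\det\Sigma']$. Adding the remaining EB channels shows that $\G_\Sigma+2\mathcal E_\ge/\omega(y)$ is EB. Averaging over $\Sigma$, we find that $\mathcal E_<+A\,\mathcal E_\ge$ is EB, where
\[
A=\E\left[\mathbf 1_{m<1}\frac{2}{\omega(5/2m)}\right].
\]
It remains to check that $A\le1$.

H\"older's inequality gives $\omega(y)\ge\Pr(m\ge y)^5/[\E(\det\Sigma)^{1/4}]^4$. Since $\det\Sigma\le T^2/4$, the denominator is at most $[\Gamma(2/5)/\sqrt\pi]^4\tau^{12/5}\le83\mu^2$. For $\tau\ge12$ we have $\mu\ge3.4$. Then \eqref{facts} gives $\Pr(Y\ge y/\mu)\ge m^\beta/6.57$ for $y=5/(2m)$ and $m<1$. Consequently
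\[
A\le166\,(6.57)^{10}\mu^2\,\E\left[\mathbf 1_{m<1}m^{-25/3}\right]
\le2.5\times10^{10}\mu^2\,\E\,m^{-100}
\le5\times10^{10}\,\mu^{-98}\,\frac{120!}{100!},
\]
where the last step uses \eqref{facts} with $\kappa=-100$. As $120!/100!\le110.5^{20}$, we get $\ln A\le24.7+94.2-119.9<0$. This proves \eqref{EB}.

\section{Encoding and Recovery Results}\label{sec:res}

For the phase screen, Eq.~\eqref{thin} gives the optimal qubit infidelity up to a constant factor, uniformly in $M$ and $w/r_0$. It tends to zero as $M$ grows, for every $w/r_0$. Thus the decay found in Ref.~\cite{GAB} reflects the small number of modes that could be simulated.

For the extended channel, Eqs.~\eqref{ach} and \eqref{conv} give the optimal infidelity up to a constant factor when $d\ge d_0\tau^{-3/5}$. For small $\tau$, this means all rates $\log_2d$ above about a quarter of the capacity. For a qubit, \eqref{ach} and \eqref{floor} give
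\begin{equation}\label{qubit}
c\,\tau^2\le1-F_2\le C\,\tau^{4/3}\qquad(\tau\le1).
\end{equation}
We have not closed this gap. By \eqref{energy}, however, the upper bound is already asymptotically better than any code on a fixed finite set of modes, whatever its recovery.

Table \ref{tab} evaluates \eqref{square} and \eqref{Qexplicit} for the three longest paths of Ref.~\cite{GAB}. Our values are rigorous lower bounds that include diffraction in the medium, but they allow arbitrarily many modes. For this atmosphere the capacity is positive out to at least one kilometer. Beyond $6.5$ km, Eq.~\eqref{EB} shows that no spatial encoding distributes entanglement, even with postselection and two-way communication.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$z$ (m)&$w/r_0$&$\tau$&best $F$ in Ref.~\cite{GAB}&$F_2$, Eq.~\eqref{square}&$Q$, Eq.~\eqref{Qexplicit}\\
\hline
200&0.097&0.0204&0.9871&$\ge0.994$&$\ge10.7$\\
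500&0.266&0.1096&0.8824&$\ge0.965$&$\ge4.9$\\
1000&0.717&0.3906&0.5375&$\ge0.808$&$\ge0.57$\\
\hline
\end{tabular}
\caption{Qubit fidelity and capacity in qubits per photon, for $C_n^2=10^{-14}\,\mathrm m^{-2/3}$ and $\lambda=10^{-6}$ m. The second and fourth columns are from Ref.~\cite{GAB}, which used a waist of $0.01$ m, input indices up to 3 and output indices up to 6.}
\label{tab}
\end{table}

Our screen result is consistent with Refs.~\cite{Smith,Leonhard,Bachmann}, which studied postselected $\pm l$ qubits. In particular, Leonhard \emph{et al.} identified a variable equivalent, for large $l$, to $w/(r_0\sqrt l)$. The same qubits serve as an error-detecting code in Ref.~\cite{GAB17}, and well-separated OAM values correct an idealized shift channel in Ref.~\cite{Bala}. Zhu \emph{et al.} \cite{Zhu} also applied error correction to a Kraus description of the noise. What \eqref{thin} adds is a guarantee without postselection, together with a matching converse for all codes. Adaptive optics \cite{GAB16,Sorelli} uses information about the realization of the turbulence, so our converses do not apply to it.

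Grid states in the spatial modes of a photon were considered in Refs.~\cite{Farias,Descamps}. For Gaussian displacement noise, bounds on the capacity that meet at low noise were already known \cite{HW,HP,PLOB}, and \eqref{capacity} is their counterpart for the heavy-tailed noise of the atmosphere. To our knowledge, the superlinear error suppression \eqref{ach}, its converse \eqref{conv}, the capacity \eqref{capacity}, and the encoding-independent range limit \eqref{EB} have not appeared before.

\section{Conclusions}\label{sec:concl}

We have bounded how well the spatial state of a photon can be protected from Kolmogorov turbulence when the realization is unknown. The fundamental parameter is the Rytov variance. When it is small, a photon carries $\frac{12}5\log_2(1/\tau)$ qubits plus a constant, and grid codes adapted to the cone of single kicks remove all first-order errors. When it exceeds about ten, the channel transmits no entanglement.

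We have assumed ideal mode transformations, no loss, and no inner or outer scale. Our proof of \eqref{ach} shows that good lattices exist but does not single one out, and we have not optimized the constants. The exact exponent in \eqref{qubit} remains open, as does the value of $\tau$, between $0.46$ and $12$, at which the quantum capacity vanishes.

\begin{thebibliography}{99}
\bibitem{Allen} L. Allen, M. W. Beijersbergen, R. J. C. Spreeuw, and J. P. Woerdman, Phys. Rev. A \textbf{45}, 8185 (1992).
\bibitem{Paterson} C. Paterson, Phys. Rev. Lett. \textbf{94}, 153901 (2005).
\bibitem{Smith} B. J. Smith and M. G. Raymer, Phys. Rev. A \textbf{74}, 062104 (2006).
\bibitem{GAB} J. R. Gonzalez Alonso and T. A. Brun, Phys. Rev. A \textbf{88}, 022326 (2013); arXiv:1306.2299.
\bibitem{Leonhard} N. D. Leonhard, V. N. Shatokhin, and A. Buchleitner, Phys. Rev. A \textbf{91}, 012345 (2015); arXiv:1408.3324.
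\bibitem{Bachmann} D. Bachmann, V. N. Shatokhin, and A. Buchleitner, J. Phys. A \textbf{52}, 405303 (2019).
\bibitem{GAB17} J. R. Gonz\'alez Alonso and T. A. Brun, Phys. Rev. A \textbf{95}, 032320 (2017).
\bibitem{Zhu} K. Zhu, L. Yin, C. Wang, and G. Long, EPL \textbf{132}, 50005 (2020).
\bibitem{Bala} R. Bala, S. Asthana, and V. Ravishankar, arXiv:2208.05156.
\bibitem{GAB16} J. R. Gonzalez Alonso and T. A. Brun, arXiv:1612.02552.
\bibitem{Sorelli} G. Sorelli, N. Leonhard, V. N. Shatokhin, C. Reinlein, and A. Buchleitner, New J. Phys. \textbf{21}, 023003 (2019).
\bibitem{Andrews} L. C. Andrews and R. L. Phillips, \emph{Laser Beam Propagation through Random Media}, 2nd ed. (SPIE Press, 2005).
\bibitem{Roux} F. S. Roux, Phys. Rev. A \textbf{83}, 053822 (2011).
\bibitem{Fannjiang} A. C. Fannjiang, arXiv:math-ph/0304024.
\bibitem{ST} G. Samorodnitsky and M. S. Taqqu, \emph{Stable Non-Gaussian Random Processes} (Chapman \& Hall, 1994).
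\bibitem{Zolotarev} V. M. Zolotarev, \emph{One-Dimensional Stable Distributions} (American Mathematical Society, 1986).
\bibitem{Holevo} A. S. Holevo, Probl. Inf. Transm. \textbf{44}, 171 (2008).
\bibitem{GKP} D. Gottesman, A. Kitaev, and J. Preskill, Phys. Rev. A \textbf{64}, 012310 (2001).
\bibitem{Zak} J. Zak, Phys. Rev. Lett. \textbf{19}, 1385 (1967).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process} (Cambridge University Press, 2017), Ch.~4.
\bibitem{BS} P. Buser and P. Sarnak, Invent. Math. \textbf{117}, 27 (1994).
\bibitem{HP} J. Harrington and J. Preskill, Phys. Rev. A \textbf{64}, 062301 (2001).
\bibitem{Devetak} I. Devetak, IEEE Trans. Inf. Theory \textbf{51}, 44 (2005).
\bibitem{LW} L. Lami and M. M. Wilde, Nat. Photonics \textbf{17}, 525 (2023).
\bibitem{Werner} R. F. Werner, Phys. Rev. A \textbf{40}, 4277 (1989).
\bibitem{Farias} O. Jim\'enez Far\'ias, F. de Melo, P. Milman, and S. P. Walborn, Phys. Rev. A \textbf{91}, 062328 (2015).
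\bibitem{Descamps} \'E. Descamps, A. Keller, and P. Milman, arXiv:2310.12618.
\bibitem{HW} A. S. Holevo and R. F. Werner, Phys. Rev. A \textbf{63}, 032312 (2001).
\bibitem{PLOB} S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. \textbf{8}, 15043 (2017).
\end{thebibliography}

\end{document}
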